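\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Sharp thresholds for Rado properties of the integers, the primes and abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random Rado lemma of Freschi, Hancock and Treglown determines, up to a constant factor, the density at which every $r$-colouring of a random subset of an arithmetic structure contains a monochromatic solution to $Ax=0$. We prove that this threshold is sharp for strictly balanced, abundant, supersaturated systems in any sequence of finite abelian groups. We also obtain sharp thresholds for every strictly balanced irredundant partition regular system in $[n]^d$, and for van der Waerden's theorem in the primes. The results hold for any number of colours and are new already for Schur triples and arithmetic progressions in $[n]$. They follow from a theorem on hypergraphs that makes no symmetry assumption.
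\end{abstract}
\maketitle

\section{Introduction}

Rado~\cite{rado} described the homogeneous linear systems that have a monochromatic solution in every finite colouring of $\mathbb N$. How sparse can a random set be and still have this property? For subsets of $[n]:=\{1,\dots,n\}$, the answer is due to R\"odl and Ruci\'nski~\cite{rr} and Friedgut, R\"odl and Schacht~\cite{frs}. Freschi, Hancock and Treglown~\cite{fht} extended it to a wide class of subsets of abelian groups through their \emph{random Rado lemma}. Each of these results gives a function $\hat p$ such that the property typically fails at density $c\hat p$ and typically holds at density $C\hat p$, for some constants $c<C$.

It is known in only a few cases that $C/c$ can be replaced by $1+o(1)$. Friedgut, R\"odl, Ruci\'nski and Tetali~\cite{frrt} proved this for triangles in $2$-edge-coloured random graphs. In the arithmetic setting, Friedgut, H\`an, Person and Schacht~\cite{fhps} treated progressions and Schulenburg~\cite{schul} treated Schur triples, both in $\Z_n$ and with two colours. The strongest result we know of is that of Friedgut, Kuperwasser, Samotij and Schacht~\cite{fkss}, which allows any number of colours. Their method needs a transitive group of symmetries, which rules out $[n]$ and the primes. It also needs a `rainbow star-constellation property', which has to be established separately for each system.

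Our main result, the \emph{sharp random Rado lemma} (Lemma~\ref{lem:main}), needs neither assumption. We deduce it, together with its counterparts for $[n]^d$ and the primes, from a theorem on hypergraphs (Theorem~\ref{thm:hyper}). We do assume that the system is strictly balanced, as is every system treated in~\cite{fhps,fkss,schul}. We have not been able to remove this assumption; see Section~\ref{sec:conclusion}.

The overall strategy comes from~\cite{fhps,fkss}. Bourgain's theorem supplies a bounded `booster' set, containers group the proper colourings into few classes, and a small random set destroys every class. We add two ingredients. First, we keep one booster fixed and average over its random neighbourhood rather than over automorphisms. Second, we show that every list colouring obstruction in the booster unfolds into a tree, and we move this tree into general position using a density theorem.

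\subsection{Organisation of the paper}
Sections~\ref{sec:integers}--\ref{sec:hyper} state our results for the integers and the primes, for groups, and for hypergraphs. Theorem~\ref{thm:hyper} is proved in Section~\ref{sec:proof}. Section~\ref{sec:aux} contains auxiliary results, which are used in Section~\ref{sec:apps} to prove Lemma~\ref{lem:main} and the applications. We close with an example and open problems.

\section{Sharp thresholds in the integers and the primes}\label{sec:integers}

Throughout, $r\ge2$ and $k\ge3$ are fixed and $A$ is an $\ell\times k$ integer matrix. A subset of an abelian group is \emph{$(A,r)$-Rado} if each of its $r$-colourings admits a monochromatic solution to $Ax=0$ with $k$ distinct entries. We write $S_p$ for the random set containing each element of $S$ independently with probability $p$.

\begin{define}
An increasing property $\mathcal P$ of subsets of finite sets $S_n$ has a \emph{sharp threshold of order $\hat p_n$} if there is $p_n^*=\Theta(\hat p_n)$ such that, for every $\eps>0$,
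$$\lim_{n\to\infty}\PP[(S_n)_p\text{ has }\mathcal P]=\begin{cases}0&\text{if }p\le(1-\eps)p^*_n;\\1&\text{if }p\ge(1+\eps)p^*_n.\end{cases}$$
It has a \emph{weak threshold at $\hat p_n$} if there are constants $c,C>0$ such that these two limits hold for $p\le c\hat p_n$ and $p\ge C\hat p_n$, respectively.
\end{define}

The matrix $A$ is \emph{partition regular} if every finite colouring of $\mathbb N$ has a monochromatic solution to $Ax=0$. It is \emph{irredundant} if some solution in $\mathbb N$ has distinct entries. For $W\subseteq[k]$, let $h(W)$ be the dimension of the projection of the rational kernel of $A$ to the coordinates in $W$. If $A$ is irredundant and partition regular, then $h(W)=2$ whenever $|W|=2$ (see~\cite{rr,fht}). Put
$$m(A):=\max_{|W|\ge2}\frac{|W|-1}{h(W)-1},$$
and call $A$ \emph{strictly balanced} if $W=[k]$ is the only maximiser. This holds for a single equation with non-zero coefficients. It also holds whenever the kernel is two-dimensional, as it is for $k$-term arithmetic progressions ($k$-APs).

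Let $\mathbf P_n$ be the set of primes up to $n$. A set is \emph{$(r,k)$-van der Waerden} if each of its $r$-colourings has a monochromatic $k$-AP. The case $d=1$ of (i) below is due to~\cite{rr,frs}; see also~\cite{ht}.

\begin{thm}[Freschi, Hancock and Treglown~\cite{fht}]\label{thm:weak}\leavevmode
\begin{itemize}
\item[(i)] If $A$ is irredundant, partition regular and of full rank, then being $(A,r)$-Rado has a weak threshold at $n^{-d/m(A)}$ in $[n]^d$.
\item[(ii)] Being $(r,k)$-van der Waerden has a weak threshold at $n^{-1/(k-1)}\log n$ in $\mathbf P_n$.
\end{itemize}
\end{thm}

We strengthen both parts.

\begin{thm}[Sharp random Rado theorem]\label{thm:box}
Let $d\ge1$ and let $A$ be irredundant, partition regular, strictly balanced and of full rank. Then being $(A,r)$-Rado has a sharp threshold of order $n^{-d/m(A)}$ in $[n]^d$.
\end{thm}

\begin{thm}[Sharp random van der Waerden theorem for the primes]\label{thm:primes}
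Being $(r,k)$-van der Waerden has a sharp threshold of order $n^{-1/(k-1)}\log n$ in $\mathbf P_n$.
\end{thm}

\section{The sharp random Rado lemma}\label{sec:lemma}

For a finite abelian group $S$ and $W\subseteq[k]$, let $\Sol_S(W)$ be the projection of $\{x\in S^k:Ax=0\}$ to the coordinates in $W$. Following~\cite{fht}, for $|W|\ge2$ we put
$$p_W(S):=\bigl(|S|/|\Sol_S(W)|\bigr)^{1/(|W|-1)}.$$

\begin{lemma}[The sharp random Rado lemma]\label{lem:main}
Let $(S_n)_{n\in\mathbb N}$ be a sequence of finite abelian groups and put $\hat p_n:=p_{[k]}(S_n)$. Suppose that the following hold.
\begin{itemize}
\item[(B1)] Supersaturation: every $r$-colouring of $S_n$ has $\Omega(|\Sol_{S_n}([k])|)$ monochromatic solutions.
\item[(B2)] Abundance: $|\Sol_{S_n}(W)|=\Omega(|S_n|^2)$ whenever $|W|=2$.
\item[(B3)] Strict balance: $p_W(S_n)=o(\hat p_n)$ whenever $2\le|W|<k$.
\end{itemize}
Then being $(A,r)$-Rado has a sharp threshold of order $\hat p_n$ in $S_n$.
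\end{lemma}

Under these hypotheses the random Rado lemma of~\cite{fht} gives a weak threshold at $\hat p_n$. Indeed, (B2) and (B3) imply that $\hat p_n\to0$ and $|S_n|\hat p_n\to\infty$, which is its condition (A1), and its condition (A2) is (B1). Since the fibres of a surjective homomorphism have equal size, (A3) holds automatically, and (A4) and (A6) follow from (B2). Finally, (B2) and (B3) give (A5) with $X_n=[k]$.

\begin{col}\label{col:groups}\leavevmode
\begin{itemize}
\item[(i)] If $A$ is as in Theorem~\ref{thm:box}, then being $(A,r)$-Rado has a sharp threshold of order $n^{-1/m(A)}$ in $\Z_n$.
\item[(ii)] Let $G$ be a finite abelian group and let $A$ satisfy the columns condition modulo the exponent of $G$. Suppose that $\Sol_G(W)=G^2$ for $|W|=2$, and that $p_W(G)<p_{[k]}(G)$ for $2\le|W|<k$. Then being $(A,r)$-Rado has a sharp threshold of order $p_{[k]}(G)^n$ in $G^n$.
\end{itemize}
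\end{col}

Part (i) contains both arithmetic theorems of~\cite{fkss}, which concern $k$-APs in $\Z_n$ and Schur triples in $\Z_n$ for prime $n$.

\section{The general sharp threshold theorem for hypergraphs}\label{sec:hyper}

Let $\cH=\cH_n$ be a sequence of $k$-uniform hypergraphs, with vertex set $V$. Write $\Delta_j$ for the largest number of edges containing a given $j$-set, and $\deg(u,w)$ for the number of edges containing $u$ and $w$. Put
$$N:=|V|,\quad \Delta:=\frac{e(\cH)}N,\quad \hat p:=\Delta^{-\frac1{k-1}},\quad M:=N\hat p,\quad \delta_j:=\Delta_j\hat p^{\,k-j},\quad \delta:=\max_{2\le j<k}\delta_j .$$
A colouring is \emph{proper} if no edge is monochromatic. A set $Z\subseteq V$ is \emph{colourable} if $\cH[Z]$ has a proper $r$-colouring.

A \emph{tree} is built from a single vertex by repeatedly adding an edge with one old vertex and $k-1$ new vertices. A \emph{homomorphism} is a map on vertices that sends each edge onto an edge. Either of the next two properties will take the place of symmetry.

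\begin{define}[Recurrence]
We say that $\cH$ is \emph{recurrent} if the following holds. Let $\cT$ be obtained from a tree $\cT_0$ by attaching $s\ge1$ pendant edges at vertices of $\cT_0$, and let $U:=V(\cT)\setminus V(\cT_0)$. Given sets $F_u\subseteq V$ for $u\in U$, call a homomorphism $\phi:\cT\to\cH$ \emph{good} if $\phi(u)\in F_u$ for all $u\in U$. For every $\eta>0$ there is $\eta'>0$ such that, for large $n$ and any sets $F_u$, if $\eta\Delta^s$ good homomorphisms agree on $\cT_0$, then there are at least $\eta'N\Delta^{e(\cT)}$ good homomorphisms.
\end{define}

\begin{define}[Density regularity and mixing]
We say that $\cH$ is \emph{density regular} if every set of $\Omega(N)$ vertices spans $\Omega(N\Delta)$ edges. It is \emph{mixing} if, uniformly in $v\in V$,
$$\sum_{w\in V}\rho_v(w)^2=O(\Delta^4/N),\qquad\text{where}\quad \rho_v(w):=\sum_{u\notin\{v,w\}}\deg(v,u)\deg(u,w).$$
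\end{define}

\begin{thm}\label{thm:hyper}
Suppose that
\begin{itemize}
\item[(H1)] $\hat p\to0$ and $M\to\infty$;
\item[(H2)] not being colourable has a weak threshold at $\hat p$;
\item[(H3)] $\delta_1=O(1)$ and $M\delta_2\delta=o(1)$;
\item[(H4)] $\cH$ is recurrent, or $\cH$ is density regular and mixing.
\end{itemize}
Then not being colourable has a sharp threshold of order $\hat p$.
\end{thm}

Conditions (H1)--(H3) hold for the underlying unordered hypergraphs whenever conditions (P1)--(P5) of the general theorem of~\cite{fht} hold with $X_n=[k]$. In that case (H4) is the only extra requirement for sharpness.

\section{Proof of Theorem~\ref{thm:hyper}}\label{sec:proof}

\subsection{Boosters and containers}
We use Bourgain's theorem~\cite[Appendix]{fri} in the form noted in~\cite{hunt}; see also~\cite[Section~2]{fhps}.

\begin{thm}[Bourgain]\label{thm:bourgain}
For every $\theta>0$ there are $\eta,p_0,K>0$ such that the following holds. Let $\mathcal P$ be an increasing family of subsets of a finite set $V$, and let $\mu(x):=\PP[V_x\in\mathcal P]$. Suppose that $p\le p_0$, $\theta\le\mu(p)\le1-\theta$ and $p\mu'(p)\le1/\theta$. Call a set $B$ a \emph{booster} if $|B|\le K$ and $\PP[V_p\cup B\in\mathcal P]\ge\mu(p)+\eta$. Then $V_p$ contains a booster with probability at least $\eta$.
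\end{thm}

We also use the container theorem of Balogh, Morris and Samotij~\cite[Theorem~2.2]{bms}; see also~\cite{st}. It implies that for all $j,c,\xi$ there is $C$ with the following property. Let $\cG$ be a $j$-uniform hypergraph on $y$ vertices, possibly with multiple edges. Suppose that $\tau\in(0,1)$ and $\Delta_i(\cG)\le c\tau^{i-1}e(\cG)/y$ for all $i\in[j]$. Then there is a function $f$ such that every independent set lies in $T\cup f(T)$ for some $T$ with $|T|\le C\tau y$, where $f(T)$ spans at most $\xi e(\cG)$ edges.

\begin{lemma}\label{lem:containers}
For all $s\in\mathbb N$ and $\gamma>0$ there is $\beta>0$ such that the following holds for large $y$. Let $\cG$ be a multi-hypergraph with $y$ vertices and at most $m$ edges, each of size at most $s$. Suppose that every pair of vertices lies in at most $\beta m/y$ edges. Then there is a family of at most $e^{\gamma y}$ sets, each spanning at most $\gamma m$ edges, such that every independent set lies in one of them.
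\end{lemma}
\begin{proof}
Choose $R$ large, then $\tau$ small, and put $\beta:=\tau^s$. Let $X$ be the set of vertices of degree greater than $Rm/y$, so $|X|\le sy/R$. Fix an independent set $J\subseteq X$. For $j\in[s]$, let $\cG_j$ consist of the $j$-element sets $e\setminus X$, where $e$ ranges over the edges with $e\cap X\subseteq J$. If $I$ is independent and $I\cap X=J$, then $I$ is independent in each $\cG_j$.

If $e(\cG_j)\le\gamma m/s$, let $C_j$ be the whole vertex set. Otherwise apply the container theorem with $c=Rs/\gamma$ and $\xi=\gamma/(2s)$. It places $I$ in a set $C_j$ spanning at most $\xi m+C\tau Rm\le\gamma m/s$ edges of $\cG_j$. Then $I\subseteq J\cup(\bigcap_jC_j\setminus X)$, and this set spans at most $\gamma m$ edges of $\cG$. The number of such sets is at most $2^{sy/R}\bigl(\sum_{i\le C\tau y}\binom yi\bigr)^s\le e^{\gamma y}$.
\end{proof}

\subsection{The deterministic lemma}
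In a sequence of edges, a vertex of an edge is \emph{old} if it lies in an earlier edge. The sequence is \emph{growing} if every edge after the first has between $1$ and $k-1$ old vertices. A growing sequence is \emph{forbidden} if one of its edges has exactly two old vertices and another has at least two. A $k$-uniform hypergraph is \emph{sparse} if it contains no forbidden sequence.

Given lists $L(v)\subseteq[r]$, an \emph{$L$-colouring} is a proper colouring that gives each $v$ a colour in $L(v)$. The lists are \emph{stable} if they are non-empty and there are no edge $e$, vertex $v\in e$ and colour $c\in L(v)$ such that $L(u)=\{c\}$ for all $u\in e\setminus\{v\}$.

The next proof builds on the longest path arguments of~\cite{rr,ht,fht}. A related result for lists of size two is in~\cite{fkss}. The point here is that lists of size one are allowed.

\begin{lemma}[Deterministic lemma]\label{lem:det}
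A sparse hypergraph with stable lists $L$ has an $L$-colouring.
\end{lemma}
\begin{proof}
Let $\cG$ be a minimal counterexample, so $\cG$ is connected. Call $v$ \emph{free} if $|L(v)|\ge2$. For each edge $a$, there is a colouring from the lists in which $a$ is the only monochromatic edge. By stability, this gives (a) below. Recolouring a free vertex of $a$ gives (b).
\begin{itemize}
\item[(a)] Each edge has at least two free vertices, and its other vertices all have the same list.
\item[(b)] If $v\in a$ is free, then some edge $b$ satisfies $a\cap b=\{v\}$.
\end{itemize}

In a \emph{loose} path or cycle, consecutive edges share exactly one vertex, called a \emph{junction}. The junctions are distinct, other pairs of edges are disjoint, and cycles have length at least three. Let $a_1,\dots,a_t$ be a longest loose path. By (b), $t\ge2$. Choose a free vertex $v\in a_t\setminus a_{t-1}$ and an edge $b$ with $b\cap a_t=\{v\}$. By maximality, $b$ meets some $a_i$ with $i<t$; take the largest such $i$. In the growing sequence $b,a_i,\dots,a_t$, the last edge has exactly two old vertices. Hence $|b\cap a_i|=1$, and these edges form a loose cycle.

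\emph{Every loose cycle is spanning.} Otherwise, list its edges in cyclic order, so that the last has exactly two old vertices. Extend this to a growing sequence covering $\cG$, with final edge $a$. By sparseness $a$ has only one old vertex, so it has a free vertex $v$ that is not old. Replacing $a$ by an edge $b$ with $a\cap b=\{v\}$ gives a forbidden sequence, since $b$ has $k-1\ge2$ old vertices.

Fix a loose cycle $e_1,\dots,e_t$. Call its non-junction vertices \emph{side vertices}, and call the remaining edges of $\cG$ \emph{chords}.

\emph{Every chord $f$ contains a side vertex of every $e_i$.} Otherwise $f\subseteq V(P)$, where $P$ is the path obtained by deleting $e_i$. We find a growing sequence that starts with $f$, continues with edges of $P$, covers $V(P)$, and has an edge with at least two old vertices. If some edge of $P$ meets $f$ in at least two vertices, put it second and continue greedily. If not, start with an edge of $P$ meeting $f$, and add all edges of $P$ so that those added always form a subpath. Each has one or two old vertices. They cannot all have one, since then more than $|V(P)|$ vertices would be covered. In either case, appending $e_i$ gives a forbidden sequence.

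Suppose first that no side vertex is free. By (a), all junctions are free and the side vertices of $e_i$ have a common list $\{c_i\}$. Give $e_i\cap e_{i+1}$ a colour other than $c_i$. Then no $e_i$ is monochromatic. If there is a chord, then all $c_i$ are equal by (a). Each chord contains both a side vertex and a junction, so it is not monochromatic either. This is a contradiction.

We may therefore assume that $e_1$ has a free side vertex $v$. By (b) there is a chord $f$ with $f\cap e_1=\{v\}$. The growing sequence $f,e_2,e_1$ shows that $|f\cap e_2|=1$, and in the same way $|f\cap e_t|=1$. Thus $f,e_1,e_2$ is a loose cycle. It is spanning, so $t=3$, and hence $k=|f|=3$. It follows that $f$ is the only chord. So $\cG$ has four edges $a_1,\dots,a_4$, and its vertices are their six pairwise intersections. By (a), we can label the edges so that all vertices other than $a_1\cap a_3$ and $a_2\cap a_4$ are free. Colour these two vertices from their lists. Then colour $a_i\cap a_{i+1}$ differently from $a_i\cap a_{i+2}$, with indices modulo $4$. This is an $L$-colouring, a contradiction.
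\end{proof}

In particular, sparse hypergraphs have proper $r$-colourings.

\begin{col}\label{col:unfold}
Let $\cG$ be sparse, with at most $K$ vertices and no $L$-colouring. Then there are a tree $\cT_0$, of size bounded in terms of $K,k,r$, and a homomorphism $\pi:\cT_0\to\cG$ such that $\cT_0$ has no $(L\circ\pi)$-colouring.
\end{col}
\begin{proof}
We run unit propagation: whenever all vertices of $e\setminus\{v\}$ have list $\{c\}$ and $c$ is in the list of $v$, we delete $c$ from that list. By Lemma~\ref{lem:det}, some list becomes empty within $Kr$ steps.

For each $v$ we maintain a rooted tree $\cT_v$ and a homomorphism $\pi:\cT_v\to\cG$ sending the root to $v$. We require that every $(L\circ\pi)$-colouring of $\cT_v$ gives the root a colour from the current list of $v$, where $L$ denotes the original lists. Initially $\cT_v$ is a single vertex. When the list of $v$ shrinks because of $e$, we replace $\cT_v$ by a copy of $e$ with a fresh copy of $\cT_u$ attached at each $u\in e$. The tree of a vertex whose list is empty is as required.
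\end{proof}

\subsection{The neighbourhood of a booster}
Suppose that Theorem~\ref{thm:hyper} fails. Let $\mu(x)$ be the probability that $V_x$ is not colourable. By (H2), there is a constant $\theta\in(0,1/2)$ such that, along a subsequence, there are $p_1,p_2=\Theta(\hat p)$ with
$$p_2\ge e^{2\theta}p_1\qquad\text{and}\qquad \theta\le\mu(p_1)\le\mu(p_2)\le1-\theta.$$
Let $p$ maximise $\mu(x)-\theta^{-1}\log x$ on $[p_1,p_2]$. Comparing with $p_1$ shows that $p\le e^\theta p_1$, and therefore
\begin{equation}\label{eq:slow}
\mu((1+\eps)p)-\mu(p)\le\eps/\theta\qquad\text{for all }0<\eps\le\theta .
\end{equation}
In particular, Theorem~\ref{thm:bourgain} applies and gives $\eta$ and $K$. From now on, implicit constants may depend on $k,r,\theta$ and the constants in (H1)--(H4), but on nothing else.

Averaging gives $\Delta_2\ge\Delta/N$, that is, $\delta_2\ge1/M$. Hence $\delta=o(1)$ by (H3). For a set $X$ of bounded size and $j\in[k]$, we have
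\begin{equation}\label{eq:step}
\mathbb E\,\bigl|\{e\in E(\cH):|e\cap X|=j,\ e\setminus X\subseteq V_p\}\bigr|=O(\delta_j).
\end{equation}
So the expected number of forbidden sequences with at most $K$ edges in $\cH[V_p]$ is $O(M\delta_2\delta)=o(1)$. We may therefore fix a booster $B$ such that $\cH[B]$ is sparse.

Let $Z:=V_p$ and $X\subseteq V$. A \emph{petal} of $X$ is a $(k-1)$-set $P\subseteq Z\setminus X$ such that $P\cup\{v\}$ is an edge for some $v\in X$. Every such $v$ is a \emph{centre} of $P$; there may be several. Let $X^+$ be the union of $X$ and its petals. We call $X$ \emph{clean} if
\begin{itemize}
\item its petals are pairwise disjoint, and
\item every edge of $\cH[Z\cup X]$ that meets $X$ or lies in $X^+$ either lies in $X$ or consists of a petal and one of its centres.
\end{itemize}

\begin{lemma}[Probabilistic lemma]\label{lem:prob}
Uniformly over sets $X$ of bounded size, the expected number of petals of $X$ is $O(1)$, and $X$ is clean with probability $1-o(1)$.
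\end{lemma}
\begin{proof}
The first claim is~\eqref{eq:step} with $j=1$. If $X$ is not clean, then some edge of $\cH[Z\cup X]$ has between $2$ and $k-1$ vertices in the union of $X$ and at most $k-1$ disjoint petals. This is immediate if two petals intersect, or if an edge meets $X$ in between $2$ and $k-1$ vertices. In the remaining case, an edge lies in $X^+\setminus X$. It meets some petal in between $1$ and $k-2$ vertices, and we take the other petals that it meets. By~\eqref{eq:step}, the expected number of these configurations is $O(\delta)$.
\end{proof}

Put $D:=1$ if $\cH$ is recurrent, and $D:=2$ otherwise. Let $B_0:=B$ and $B_{i+1}:=B_i^+$. Conditioning on $B_i=X$ conditions $Z\setminus X$ on a decreasing event. By Harris's inequality, the bounds of Lemma~\ref{lem:prob} survive this conditioning. So, for a suitable constant $K'$, the following event $\mathcal E$ has probability at least $\eta/2$:
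\begin{quote}
$Z$ is colourable, $Z\cup B$ is not colourable, $Z\cap B=\emptyset$, $|B_{D+1}|\le K'$, and $B_0,\dots,B_D$ are clean.
\end{quote}
On $\mathcal E$, every centre of a petal of $B_i$ with $1\le i\le D$ lies in $B_i\setminus B_{i-1}$. Choose one centre for each petal of $B_0,\dots,B_{D-1}$, by some fixed rule. The resulting edges form a forest on $B_D$ with root set $B$, in which $B_i\setminus B_{i-1}$ consists of the vertices of depth $i$. There are boundedly many possible shapes. So we may fix a forest $\cF$, with root set $B$ and $t$ edges, such that with probability $\Omega(1)$ the event $\mathcal E$ holds and the forest has shape $\cF$.

Let $\Phi$ be the set of homomorphisms $\cF\to\cH$ that fix $B$ pointwise, so $|\Phi|=O(\Delta^t)$. Write $I_\phi$ for the image of the non-root vertices under $\phi$. Call $\phi$ \emph{effective} for a set $Y\subseteq V\setminus I_\phi$ if $Z=Y\cup I_\phi$ satisfies $\mathcal E$ and $\phi$ is an isomorphism onto its forest. In this case we write $B_\phi$ for $B_D=B\cup I_\phi$, and $\partial\phi$ for $B_{D+1}\setminus B_D\subseteq Y$.

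\begin{lemma}\label{lem:plant}
There are a constant $\eta_1>0$ and a family $\mathcal Y$ with $\PP[V_p\in\mathcal Y]\ge\eta_1$ such that each $Y\in\mathcal Y$ has the following properties. It is colourable and has size $\Theta(M)$. Moreover, there is a set $\Phi_Y$ of at least $\eta_1\Delta^t$ effective maps such that every pair of vertices lies in $\partial\phi$ for only $o(\Delta^t/M)$ maps $\phi\in\Phi_Y$.
\end{lemma}
\begin{proof}
If $\phi$ is effective for $Y$, then
$$\PP[V_p=Y\cup I_\phi]=\Bigl(\frac p{1-p}\Bigr)^{(k-1)t}\PP[V_p=Y]=O(\Delta^{-t})\,\PP[V_p=Y].$$
Now let $Y:=V_p$. Summing the identity above shows that the expected number of effective maps is $\Omega(\Delta^t)$. So with probability $\Omega(1)$ there are $\Omega(\Delta^t)$ of them. When this happens $Y$ is colourable, being a subset of a colourable set.

Let $Q$ be the number of pairs of effective maps with $|\partial\phi\cap\partial\phi'|\ge2$. To bound $\mathbb EQ$, first choose $\phi$ and at most two disjoint petals of $B_\phi$ whose union $X$ contains two vertices of $\partial\phi'$. This contributes $O(\Delta^t)$. Note that any given vertex lies in $I_{\phi'}$ for $O(\Delta_2\Delta^{t-1})=O(\delta_2p\Delta^t)$ maps $\phi'$. There are two cases.
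\begin{itemize}
\item Some petal of $B_{\phi'}$ meets $X$ in $j\ge2$ vertices. Choosing it with a centre contributes $O(\Delta_jp^{k-1-j})=O(\delta/p)$. Choosing $\phi'$ through this centre then contributes $O(\delta_2p\Delta^t)$.
\item Two disjoint petals of $B_{\phi'}$ each meet $X$ in one vertex. Choosing the first with a centre contributes $O(1/p)$, and choosing $\phi'$ contributes $O(\delta_2p\Delta^t)$. The second petal has a centre in $I_{\phi'}$, so it contributes $O(\Delta_2p^{k-2})=O(\delta_2)$.
\end{itemize}
Hence $\mathbb EQ=O(\delta_2\delta\Delta^{2t})=o(\Delta^{2t}/M)$. So for some $\beta=o(1)$, with probability $1-o(1)$ we have $Q\le\beta^2\Delta^{2t}/M$ and $|Y|=\Theta(M)$. Discard each effective $\phi$ for which some pair in $\partial\phi$ lies in $\partial\phi'$ for more than $\beta\Delta^t/M$ effective maps $\phi'$. At most $\beta\Delta^t$ maps are discarded.
\end{proof}

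\subsection{From colourings to obstructions}
Fix $Y\in\mathcal Y$. For a partial colouring $\psi$ of $Y$ and $u\in V$, define
$$L_\psi(u):=\{c\in[r]:\text{no edge }e\ni u\text{ has }e\setminus\{u\}\subseteq\psi^{-1}(c)\}.$$
A proper colouring of any superset of $Y$ that extends $\psi$ must respect these lists. We will use the following observation several times.
\begin{itemize}
\item[$(*)$] If the vertices of a petal have non-empty lists, then either all these lists equal the same singleton, or the petal can be coloured from its lists so that it is not monochromatic.
\end{itemize}
Call $\phi\in\Phi_Y$ \emph{blocked} by $\psi$ if $\cH[B_\phi]$ has no $L_\psi$-colouring.

\begin{lemma}\label{lem:partial}
For every $\gamma>0$ and all large $n$, there is a family $\Psi$ of at most $e^{\gamma M}$ partial colourings of $Y$ such that every proper colouring of $Y$ extends a member of $\Psi$, and every $\psi\in\Psi$ blocks at least $\eta_1\Delta^t/2$ maps.
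\end{lemma}
\begin{proof}
For $\phi\in\Phi_Y$, call a colouring of $\partial\phi$ \emph{extendable} if it extends to $B_\phi\cup\partial\phi$ so that no edge meeting $B_\phi$ is monochromatic. Define a multi-hypergraph on $Y\times[r]$ by taking one edge $\{(w,\alpha(w)):w\in\partial\phi\}$ for each $\phi\in\Phi_Y$ and each extendable colouring $\alpha$ of $\partial\phi$. Recall that $B_\phi$ is clean and $Y\cup B_\phi$ is not colourable. So the graph of every proper colouring of $Y$ is an independent set.

By Lemmas~\ref{lem:containers} and~\ref{lem:plant}, these graphs are covered by at most $e^{\gamma M}$ containers, each spanning at most $\eta_1\Delta^t/2$ edges. Keep only the containers that contain such a graph. Each of them offers every $w\in Y$ a non-empty list of colours. Given a container, set $\psi(w):=c$ when this list is $\{c\}$, and leave $w$ uncoloured otherwise.

Suppose that $\phi$ is not blocked by $\psi$, and take an $L_\psi$-colouring of $\cH[B_\phi]$. If $\psi$ gives all vertices of a petal of $B_\phi$ the colour $c$, then no centre of that petal has colour $c$. By $(*)$, every other petal can be coloured from the container so that it is not monochromatic. Thus the container spans an edge belonging to $\phi$. Hence at most $\eta_1\Delta^t/2$ maps are not blocked.
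\end{proof}

\begin{lemma}\label{lem:trees}
For each $\psi\in\Psi$ there is a tree $\cT$ of bounded size with $\Omega(N\Delta^{e(\cT)})$ homomorphisms $\sigma:\cT\to\cH$ for which $\cT$ has no $(L_\psi\circ\sigma)$-colouring. The implicit constants do not depend on $\gamma$, $Y$ or $\psi$.
\end{lemma}
\begin{proof}
Put $F_c:=\{u:L_\psi(u)\subseteq\{c\}\}$ for $c\in[r]$. Let $\phi$ be effective. By cleanness, every edge of $\cH[B_\phi]$ either lies in $B$, or consists of a petal of some $B_i$ with $i<D$ and one of its centres. Also, $L_\psi(u)=[r]$ for all $u\in B_{D-1}$.

\smallskip
{\bf Case 1: $D=2$, so $\cH$ is density regular and mixing.} Let $F:=\bigcup_cF_c$. A blocked map sends some vertex of depth two into $F$. Indeed, otherwise we could colour $B$ properly and make every petal non-monochromatic. By the pigeonhole principle, some $v\in B$ satisfies $\sum_{w\in F}\rho_v(w)=\Omega(\Delta^2)$. Mixing and the Cauchy--Schwarz inequality give $|F|=\Omega(N)$. So some $F_c$ spans $\Omega(N\Delta)$ edges, and we take $\cT$ to be a single edge.

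\smallskip
{\bf Case 2: $D=1$, so $\cH$ is recurrent.} Let $F_0:=\{u:L_\psi(u)=\emptyset\}$. Suppose first that $I_\phi$ meets $F_0$ for at least half of the blocked maps. Then some $v\in B$ lies in $\Omega(\Delta)$ edges having another vertex in $F_0$. Recurrence, with $\cT_0$ a single vertex and $s=1$, gives $\Omega(N\Delta)$ edges meeting $F_0$. Again $\cT$ is a single edge.

Otherwise, take a small constant $\xi>0$. For $v\in B$, define
$$L^*(v):=\{c:\text{fewer than $\xi\Delta$ edges $e\ni v$ have }e\setminus\{v\}\subseteq F_c\}.$$
Only $O(\xi\Delta^t)$ effective maps produce a petal of $B$ that lies in some $F_c$ and has a centre $v$ with $c\in L^*(v)$. So some blocked $\phi$ produces no such petal and has $I_\phi\cap F_0=\emptyset$. By $(*)$, any $L^*$-colouring of $\cH[B]$ would extend to an $L_\psi$-colouring of $\cH[B_\phi]$. Hence $\cH[B]$ has no $L^*$-colouring.

Apply Corollary~\ref{col:unfold} to obtain $\pi:\cT_0\to\cH[B]$. For each $x\in V(\cT_0)$ and each $c\notin L^*(\pi(x))$, attach a pendant edge at $x$ and assign the set $F_c$ to its new vertices. Call the resulting tree $\cT$, and let $s$ be the number of attached edges. We have $s\ge1$, since trees have proper $r$-colourings. By the definition of $L^*$, the map $\pi$ has at least $(\xi\Delta)^s$ good extensions. By recurrence, there are $\Omega(N\Delta^{e(\cT)})$ good homomorphisms $\sigma$. For each of them, an $(L_\psi\circ\sigma)$-colouring of $\cT$ would restrict to an $(L^*\circ\pi)$-colouring of $\cT_0$, which does not exist.
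\end{proof}

\subsection{Completing the proof}
Put $\eps:=\theta\eta_1/2$ and let $Y':=V_{\eps p}$ be an independent random set. Fix $Y\in\mathcal Y$ and $\psi\in\Psi$, and let $\cT$ be given by Lemma~\ref{lem:trees}. Only $O(N\Delta^{e(\cT)-1}\Delta_2)=o(N\Delta^{e(\cT)})$ homomorphisms of $\cT$ are not injective. Let $X$ count the injective maps $\sigma$ from Lemma~\ref{lem:trees} whose image lies in $Y'$. If $X>0$, then no proper colouring of $Y\cup Y'$ extends $\psi$.

Since $\cT$ has $1+(k-1)e(\cT)$ vertices, we have $\mathbb EX=\Omega(M)$. Let $\bar\Delta$ be the expected number of ordered pairs of counted maps, possibly equal, whose images intersect. Given the first map, build the second edge by edge from a shared vertex. By~\eqref{eq:step}, each edge contributes a factor $O(1)$, so $\bar\Delta=O(\mathbb EX)$. Janson's inequality~\cite[Theorem~2.14]{jlr} gives
$$\PP[X=0]\le\exp\bigl(-(\mathbb EX)^2/(2\bar\Delta)\bigr)\le e^{-\kappa M},$$
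where $\kappa>0$ is a constant that does not depend on $\gamma$.

Take $\gamma:=\kappa/2$. By a union bound over $\Psi$, for every $Y\in\mathcal Y$ the set $Y\cup Y'$ is colourable with probability at most $e^{-\kappa M/2}$. All members of $\mathcal Y$ are colourable, so
$$\mu((1+\eps)p)\ge\mu(p)+(1-o(1))\eta_1.$$
This contradicts~\eqref{eq:slow} and proves Theorem~\ref{thm:hyper}.\qed

\section{Proof of the auxiliary results}\label{sec:aux}

\subsection{Recurrence}
The next lemma is a known form of the multidimensional Szemer\'edi theorem~\cite{fk}. We include the derivation from the hypergraph removal lemma, which follows Solymosi~\cite{sol}.

\begin{lemma}\label{lem:rec}
For all $m\in\mathbb N$ and $\eta>0$ there is $\eta'>0$ such that the following holds. Let $T_1,\dots,T_m:\Lambda\to\Gamma$ be homomorphisms of finite abelian groups, and let $Y\subseteq\Gamma$ with $|Y|\ge\eta|\Gamma|$. Then at least $\eta'|\Gamma||\Lambda|$ pairs $(y,z)\in\Gamma\times\Lambda$ satisfy $y+T_jz\in Y$ for all $j$.
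\end{lemma}
\begin{proof}
We may assume that $m\ge3$. For $y_0\in\Gamma$, form an $(m-1)$-uniform $m$-partite hypergraph on $m$ copies of $\Lambda$, in which $(z_i)_{i\ne j}$ is an edge when $y_0+\sum_i(T_i-T_j)z_i\in Y$. The tuples with $\sum_iz_i=0$ and $y_0+\sum_iT_iz_i\in Y$ form edge-disjoint $m$-cliques. For at least $\eta|\Gamma|/2$ choices of $y_0$, there are at least $\eta|\Lambda|^{m-1}/2$ such tuples. The removal lemma~\cite{gow,nrs,rs} states that this many edge-disjoint cliques force $\Omega_{m,\eta}(|\Lambda|^m)$ cliques in total. Each clique gives a pair $(y,z)=(y_0+\sum_iT_iz_i,-\sum_iz_i)$ as required. Each pair arises from exactly $|\Lambda|^{m-1}$ tuples $(y_0,z_1,\dots,z_m)$.
\end{proof}

\begin{col}\label{col:rec}
Fix linear maps $T_1,\dots,T_m:\Z^a\to\Z^b$ and $C,\theta>0$. If $Y\subseteq\Z^b\cap[-Cn,Cn]^b$ and $|Y|=\Omega(n^b)$, then $\Omega(n^{a+b})$ pairs $(y,t)\in Y\times(\Z\cap[0,\theta n])^a$ satisfy $y+T_jt\in Y$ for all $j$.
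\end{col}
\begin{proof}
Let $q$ be a large constant multiple of $n$. Apply Lemma~\ref{lem:rec} with $\Lambda=\Z_q^a$ and $\Gamma=\Z_q^b\times\Z_q^a$, to the set $Y\times(\Z\cap[0,\theta n])^a$. Use the zero map, the map $t\mapsto(0,t)$, and the maps $t\mapsto(T_jJt,0)$ for all $j$ and all diagonal matrices $J$ with diagonal entries $\pm1$. The first two maps ensure that $y\in Y$ and that $t$ has a representative in $[-\theta n,\theta n]^a$. As $q/n$ is large, the other conditions then hold over $\Z$. Finally, replace each entry of $t$ by its absolute value.
\end{proof}

\subsection{Mixing in the primes}
Let $\cH$ be the hypergraph of $k$-APs in $\mathbf P_n$. We have $N=\Theta(n/\log n)$. By the Green--Tao theorem~\cite{gt}, in the counting form stated in~\cite[Section~2]{fht}, every set of $\Omega(N)$ primes in $\mathbf P_n$ contains $\Theta(n^2/\log^kn)$ $k$-APs. So $\cH$ is density regular and $\Delta=\Theta(n/\log^{k-1}n)$. It is shown in~\cite{fht} that every prime lies in $O(n/\log^{k-1}n)$ edges, that is, $\Delta_1=O(\Delta)$. Clearly $\Delta_2=O(1)$.

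\begin{lemma}\label{lem:mix}
The hypergraph of $k$-APs in $\mathbf P_n$ is mixing.
\end{lemma}
\begin{proof}
We use the upper bound sieve~\cite[Theorem~2.2]{hr}. It says that if $\omega(q)<q$ residue classes are removed modulo each prime $q\le\sqrt n$, where $\omega(q)=O(1)$, then $O(n\prod_q(1-\omega(q)/q))$ elements of $[n]$ remain.

Fix $v,w\in\mathbf P_n$. Fix the positions of $v$ and $u$ in one progression, and of $u$ and $w$ in another. The terms other than $v$ and $w$ are then $2k-3$ linear functions of $u$, counting $u$ itself once. Their roots are $\lambda v$, for $k-1$ distinct rationals $\lambda$, and $\lambda'w$, for $k-2$ distinct non-zero rationals $\lambda'$. All these rationals have bounded height. So there is a bounded set $J$ of pairs of non-zero integers, depending only on $k$, with the following property. Modulo any prime $q>q_0(k)$ other than $v$ and $w$, the roots are distinct unless $q\mid av-bw$ for some $(a,b)\in J$.

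Only $O(1)$ primes $w$ satisfy $av=bw$ for some $(a,b)\in J$. For these $\rho_v(w)=O(\Delta)$, and their contribution is negligible. Now consider the other $w$. There are $O(\sqrt n)$ values of $u$ for which one of the linear functions is a prime below $\sqrt n$. The sieve applies to the rest. Since $n/\log^{2k-3}n=\Theta(\Delta^2/N)$, we obtain
$$\rho_v(w)=O\Bigl(\frac{\Delta^2}N\prod_{(a,b)\in J}g(av-bw)\Bigr),\qquad\text{where}\quad g(x):=\prod_{q\mid x}\Bigl(1+\frac{4k}q\Bigr).$$
It therefore suffices to show that $\sum_wg(av-bw)^{2|J|}=O(N)$ for each $(a,b)\in J$.

As in~\cite{gt}, we use the bound $g(x)^{2|J|}=O(\sum_{d\mid x}d^{-1/2})$. The condition $d\mid av-bw$ confines $w$ to $O(1)$ classes modulo $d$. For $d\le\sqrt n$, the Brun--Titchmarsh inequality shows that these contain $O(N/\varphi(d))$ primes in $\mathbf P_n$. For $\sqrt n<d=O(n)$, they contain $O(n/d)$ elements of $[n]$. The sum is thus
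$$O\Bigl(N\sum_d\frac1{d^{1/2}\varphi(d)}+n\sum_{d>\sqrt n}d^{-3/2}\Bigr)=O(N).\qedhere$$
\end{proof}

\section{Proof of the sharp random Rado lemma and the applications}\label{sec:apps}

In each proof, the edges of $\cH$ are the underlying sets of the solutions with $k$ distinct entries. A set is then $(A,r)$-Rado precisely when it is not colourable.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write $S:=S_n$ and $\Sol:=\Sol_S$. Conditions (H1) and (H2) were discussed after the statement of the lemma. By (B2), only an $O(1/N)$ proportion of the solutions have a repeated entry. So $\Delta=\Theta(|\Sol([k])|/N)$ and $\hat p=\Theta(\hat p_n)$. Moreover,
$$\Delta_j=O\Bigl(\max_{|W|=j}\frac{|\Sol([k])|}{|\Sol(W)|}\Bigr).$$
By (B2), this gives $\delta_1=O(1)$ and $\delta_2=O(1/M)$. By (B3), it gives $\delta_j=O(\max_{|W|=j}(p_W/\hat p)^{j-1})=o(1)$ for $2\le j<k$. So (H3) holds, and it remains to prove recurrence.

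Suppose that $\Omega(\Delta^s)$ good homomorphisms of $\cT$ agree on $\cT_0$. By the pigeonhole principle, we can order each edge of $\cT$ so that $\Omega(\Delta^s)$ of them send every ordered edge to a solution. Let $\phi$ be one of these, and let $Y$ be the set of their differences from $\phi$. Let $\Lambda$ be the group of all maps $V(\cT)\to S$ that send every ordered edge to a solution. Let $\Lambda_0$ be the subgroup of those that vanish on $\cT_0$. Then $Y\subseteq\Lambda_0$, $|\Lambda|=\Theta(N\Delta^{e(\cT)})$ and $|\Lambda_0|=\Theta(\Delta^s)$. The key observation is the following.
\begin{itemize}
\item[$(\dagger)$] Let $y\in\Lambda_0$ and $z\in\Lambda$. Suppose that for each $u\in U$ there is $y_u\in\Lambda_0$ with $y_u(u)=z(u)$ and $y+y_u\in Y$. Then $\phi+y+z$ sends each $u\in U$ into $F_u$.
\end{itemize}
Indeed, at $u$ this map agrees with the good homomorphism $\phi+y+y_u$.

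By (B2), the subgroup $\{y(u):y\in\Lambda_0\}$ has bounded index in $S$ for each $u\in U$. Hence the group
$$\Lambda':=\{(z,(y_u)_{u\in U})\in\Lambda\times\Lambda_0^U:\ y_u(u)=z(u)\text{ for all }u\in U\}$$
projects onto a subgroup of bounded index in $\Lambda$. Apply Lemma~\ref{lem:rec} to $Y\subseteq\Lambda_0$ and the coordinate maps $\Lambda'\to\Lambda_0$. It shows that a positive proportion of $\Lambda_0\times\Lambda'$ satisfies the hypothesis of $(\dagger)$. The homomorphism $\Lambda_0\times\Lambda'\to\Lambda$ given by $y+z$ has image of bounded index, so we obtain $\Omega(|\Lambda|)$ distinct maps $\phi+y+z$. Only $O(|\Lambda|/N)$ members of $\Lambda$ fail to be injective on some edge. The remaining maps are good homomorphisms. So $\cH$ is recurrent, and Theorem~\ref{thm:hyper} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{col:groups}]
For (i), the Smith normal form gives $|\Sol_{\Z_n}(W)|=\Theta(n^{h(W)})$, which yields (B2) and (B3). By a theorem of Frankl, Graham and R\"odl~\cite{fgr}, every $r$-colouring of $[n]$ has $\Omega(n^{h([k])})$ monochromatic solutions. This yields (B1).

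For (ii), we have $\Sol_{G^n}(W)=\Sol_G(W)^n$, which yields (B2) and (B3). Under the columns condition, (B1) is the supersaturation theorem of Serra and Vena and of Vena; see~\cite[Section~3.2]{fht}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Put $h:=h([k])$. We have $N=n^d$, $\Delta=\Theta(N^{h-1})$ and $\hat p=\Theta(N^{-1/m(A)})$, where $m(A)>1$. So (H1) holds, and (H2) is Theorem~\ref{thm:weak}(i). Since $\Delta_j=O(\max_{|W|=j}N^{h-h(W)})$, we have
$$\delta_j=O\Bigl(\max_{|W|=j}N^{1-h(W)+(j-1)/m(A)}\Bigr).$$
Thus $\delta_1=O(1)$ and $\delta_2=O(1/M)$, while $\delta=o(1)$ by strict balance. This proves (H3).

For recurrence, order the edges of $\cT$ and define $\phi$ and $Y$ as in the proof of Lemma~\ref{lem:main}. Now let $\Lambda$ and $\Lambda_0$ be the corresponding spaces of maps $V(\cT)\to\mathbb R^d$, of dimensions $a$ and $b$. Then $N\Delta^{e(\cT)}=\Theta(n^a)$ and $|Y|=\Omega(n^b)$, and $(\dagger)$ still holds. Since $h(W)=2$ whenever $|W|=2$, for each $u\in U$ there is a rational linear map $T_u:\Lambda\to\Lambda_0$ with $(T_uz)(u)=z(u)$. The new difficulty is that the image of $\cT_0$ must stay inside $[n]^d$.

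Place a suitable positive multiple of a positive solution on each edge of $\cT$, in each of the $d$ coordinates. This shows that, for some fixed $\xi>0$, the set $O$ of points of $\Lambda$ with all coordinates in $(\xi,1)$ is non-empty. It is open in $\Lambda$. So for each $x\in\Lambda$ with all coordinates in $[0,1]$, there is a rational basis $z_1,\dots,z_a$ of $\Lambda$ with $x+z_i\in O$ for all $i$. By compactness, finitely many bases suffice for all such $x$. Take the basis for $x=\phi/n$, and let $Q$ be a bounded common denominator of all $z_i$ and $T_uz_i$.

For integers $0\le t_i\le n/(aQ)$, put $z(t):=Q\sum_it_iz_i$. The integer point $\phi+z(t)$ is a convex combination of $\phi$ and the points $\phi+nz_i$. So for large $n$, all its coordinates lie in $[n]$. Identify the integer points of $\Lambda_0$ with $\Z^b$. By Corollary~\ref{col:rec}, there are $\Omega(n^{a+b})$ pairs $(y,t)$ with $y\in Y$ and $y+T_uz(t)\in Y$ for all $u\in U$.

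For each such pair, $\phi+y+z(t)$ sends $\cT_0$ into $[n]^d$ and, by $(\dagger)$, sends each $u\in U$ into $F_u$. Each map arises from at most $|Y|=O(n^b)$ pairs, so we obtain $\Omega(n^a)$ distinct maps. Those that fail to be injective on some edge lie in boundedly many proper subspaces of $\Lambda$, so there are $O(n^{a-1})$ of them. Hence $\cH$ is recurrent, and Theorem~\ref{thm:hyper} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
By the estimates preceding Lemma~\ref{lem:mix}, we have $\hat p=\Theta(n^{-1/(k-1)}\log n)$, $\delta_1=O(1)$, $\delta_2=O(\hat p^{\,k-2})$ and $\delta=O(\hat p)$. So $M\delta_2\delta=O(N\hat p^{\,k})=o(1)$, and (H1) and (H3) hold. Condition (H2) is Theorem~\ref{thm:weak}(ii). Finally, $\cH$ is density regular, and it is mixing by Lemma~\ref{lem:mix}. The result follows from Theorem~\ref{thm:hyper}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

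\subsection{Abundance and compatibility}
Condition (B2) cannot be omitted from Lemma~\ref{lem:main}. Let $r=2$ and
$$A:=\begin{pmatrix}3&3&3\\2&-2&0\\0&2&-2\end{pmatrix},\qquad S_n:=\Z_2^{2n}\times\Z_3^{b},\qquad\text{where }3^b=\Theta(2^n).$$
The solutions are the triples that lie in one coset of $\Z_2^{2n}$ and whose $\Z_2^{2n}$-components sum to zero. Condition (B1) holds coset by coset. Condition (B3) holds because $\hat p_n=2^{-n}$, while $p_W=4^{-n}$ for $|W|=2$.

The non-zero points of a three-dimensional subspace, placed in any coset, form a Fano plane of solutions, which has no proper $2$-colouring. For fixed $c>0$ and $p=c\hat p_n$, the expected number of these planes is $\Theta(c^7)$, and the expected number of intersecting pairs is $o(1)$. By the second moment method, the probability of being $(A,2)$-Rado is bounded away from zero for every $c>0$.

This example also bears on the question in~\cite{fht} of whether the compatibility condition (A5) can be relaxed. All other hypotheses of the random Rado lemma hold here, and the quantity that (A5) requires to be $o(1)$ is $3^b2^{-n}=\Theta(1)$. So $o(1)$ cannot be replaced by $O(1)$ in that condition.

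\subsection{Further directions}
We expect Theorem~\ref{thm:box} to hold without strict balance, but we have not proved this. Without that assumption, the solutions through a vertex of the booster may overlap heavily or be unbounded in number, so Lemma~\ref{lem:prob} fails.

As in~\cite{fhps,fkss}, our argument does not show that $p_n^*/\hat p_n$ converges. Conlon~\cite[Problem~2.4]{conlon} lists the corresponding question for triangles in random graphs as open.

\end{document}
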